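# Varieties of small degree with respect to the codimension: Fano fibrations and a sharp bound for lines

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over $\mathbb C$, and varieties are integral and projective. Throughout, $X\subset\mathbb P^{n+c}$ is a nondegenerate variety of dimension $n$, codimension $c\ge1$ and degree $d$. We write $\mathcal L_x$ for the space of lines of $X$ through $x$, with $\dim\emptyset=-1$.

Following [BKLN], $X$ has *crepant singularities* if its normalization $X^\nu$ is $\mathbb Q$-Gorenstein and has a resolution $\rho:M\to X^\nu$ with $K_M=\rho^*K_{X^\nu}$.

### Known results

- Ionescu [Io] classified smooth $X$ with $d\le 2c+2$.
- Beltrametti, Knutsen, Lanteri and Novelli [BKLN, Theorem 4.2] treated crepant singularities for $n\geq 3$ and $d\le 2c+1$. After a birational "first reduction", a crepant resolution belongs to a short list of Fano manifolds and Fano fibrations.
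- Andreatta [An] treated arbitrary singularities in the same range $d\le2c+1$, up to running a minimal model program.
- For $d\le nc+1$ it is known that $X$ is uniruled (Mella [Me, Appendix]; see also Kwak–Park [KP]). Smooth varieties are also classified for $d\le n+c+2$ [KP] and for $d\le n-1$ [Fe].
- A surface with $d<\frac43c$ is covered by lines unless it is $v_3(\mathbb P^2)$ (Reid [Re]).
- Castelnuovo's bound and the optimal bend-and-break theorem of Jovinelly–Lehmann–Riedl [JLR] immediately show that $X$ is covered by lines if $d\le\lfloor\frac{n-1}2\rfloor c+1$ (see §2).

### New results

The first theorem extends the theorem of [BKLN] from $2c+1$ to $kc+1$. It describes $X^\nu$ itself, with no birational modification.

**Theorem A.** *Let $X$ have crepant singularities, and let $L$ be the hyperplane class on $X^\nu$. Suppose that $d\le kc+1$ and $n\ge 2k+1$ for an integer $k\ge1$. Then there are an integer $\tau\ge n-k+1$, a morphism $\varphi:X^\nu\to B$ with connected fibres onto a normal variety, and an ample Cartier divisor $A$ on $B$ such that*
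$$K_{X^\nu}+\tau L\sim\varphi^*A,\qquad \dim B\le n+1-\tau\le k .$$
*Moreover, $\dim\mathcal L_x\ge n-k-1$ for all $x\in X$.*

So the general fibre $F$ is Fano with $-K_F\sim\tau L$, and the number $q=\dim F+1-\tau\geq 0$ satisfies $q+\dim B\le k$. For $q=0,1$ the fibre is a projective space or a quadric, by the Kobayashi–Ochiai theorem [BS, §3.1]. For $q=2,3$ it is by definition a Del Pezzo or a Mukai variety.

- For $k=2$ and $n\ge5$, $X^\nu$ is $\mathbb P^n$, a quadric, a Del Pezzo variety, a quadric fibration over a curve, or an adjunction-theoretic scroll over a curve or surface. This is a biregular form of [BKLN, Theorem 4.2].
- For $k=3$ and $n\ge7$, the only further cases are Mukai varieties, Del Pezzo fibrations over curves, quadric fibrations over surfaces, and scrolls over threefolds.

The varieties $v_2(\mathbb P^{2k})$ show that $n\ge2k+1$ cannot be weakened for $k\le3$. The proof also gives the Beltrametti–Sommese conjecture on spectral values (Proposition 3.1).

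For arbitrary singularities we find the optimal slope for the existence of lines. With $x_+=\max(x,0)$, put
$$w_n(t)=1+\sum_{i=0}^{n-1}\frac{(t-i)_+}{n-i},\qquad \gamma_n=n-\max_{0\le t\le n}\frac t{w_n(t)} .$$
Then $\gamma_2=4/3$ is Reid's constant, and $\gamma_n=n-\sqrt{n/2}+O(1)$.

**Theorem B.** *There is an absolute constant $n_0$ with the following property. If $n\ge n_0$ and $X$ is not covered by lines, then*
$$d\ \ge\ \gamma_n\,c ,$$
*and equality forces $X$ to be a divisor on a rational normal scroll. For every $n\ge2$ and infinitely many $c$, there is an $X$ not covered by lines with $d=\gamma_nc$.*

No assumption is made on $c$ or on the singularities. Theorem B comes from a structure theorem valid in a larger range. In the rest of the paper, a *scroll over a curve* is a variety swept out by a one-parameter family of linear spaces of codimension one in it.

**Theorem C.** *Let $n\ge n_0$ and $d\le n^{4/3}c$. If $X$ is not covered by lines, then $X$ lies on a variety $Y$ of dimension $n+1$, smooth at the general point of $X$, with*
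$$\deg Y\le \frac d{n-n^{3/4}} .$$
*If moreover $d\le\frac{10}9nc$, then $Y$ is $\mathbb P^{n+1}$, a quadric, a cone over the Veronese surface, or a scroll over a curve.*

**Corollary D.** *There is an absolute constant $C_0$ such that, for all positive integers $n,c,k$, every $X$ with $d\le kc+1$ satisfies*
$$\dim\mathcal L_x\ge n-k-\sqrt{k/2}-C_0\qquad\text{for all }x\in X.$$
*This is optimal up to the value of $C_0$.*

Our $n_0$ is effective but very large, and we do not optimize it. Some restriction on $n$ is necessary: $v_2(\mathbb P^7)$ has no lines and has $d/c=128/28<\gamma_7$.

## 2. Tools

We use the same letter for a divisor class and its pullbacks. We write $h_T$ for the Hilbert function of $T$.

**(T1) Optimal bend-and-break** [JLR, Theorem 1.1]. Let $M$ be smooth and projective, $N$ a nef $\mathbb R$-divisor, and $C$ an irreducible curve with $K_M\cdot C<0$. Through every point of $C$ there is a rational curve $R$ with
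$$N\cdot R\le(\dim M+1)\frac{N\cdot C}{-K_M\cdot C}.$$

**(T2) Generic points.** Fix a countable algebraically closed field $\Bbbk\subset\mathbb C$ over which the data at hand are defined. A point of a variety is *generic* if it lies on no proper closed subset defined over $\Bbbk$. Any two generic points are conjugate under $\operatorname{Aut}(\mathbb C/\Bbbk)$.

An irreducible curve $Z$ through a generic point of a smooth $M$ belongs to a covering family. Its normal sheaf is therefore generically globally generated, so its geometric genus $g$ satisfies $2g-2\ge K_M\cdot Z$. If $Z$ is rational, it is free. Its deformations through that point then form a family of dimension $-K_M\cdot Z-2\ge0$ [Ko, II.3].

**(T3) Castelnuovo's method** [Ha, Ch. 3]. If $D$ is a reduced curve of degree $e$ with general hyperplane section $\Gamma$, then
$$p_a(D)\le\sum_{i\ge1}(e-h_\Gamma(i)).$$
If $D$ is irreducible, then $\Gamma$ is in linear general position in its span, and
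$$h_\Gamma(i+j)\ge\min\{e,\ h_\Gamma(i)+h_\Gamma(j)-1\}.$$

Suppose $d\le kc+1$. A general curve section of $X$ then has $h_\Gamma(i)\geq\min\{d,ic+1\}$, so
$$p_a\le\sum_{i=1}^{k-1}(d-1)\Big(1-\frac ik\Big)=\frac{(k-1)(d-1)}2 .\tag{1}$$
On any resolution $M$ of $X$, with hyperplane class $L$, adjunction gives
$$-K_M\cdot L^{n-1}>(n-k)d.\tag{2}$$
If $n\ge2k+1$, then (2) and (T1) with $N=L$ give a line through a general point.

**(T4) Lines.** The union of the lines of a variety is closed. If a general linear section of codimension $p$ is covered by lines, then $\dim\mathcal L_x\ge p$ for all $x$.

If forms whose degrees add up to at most $r-1$ vanish at $z\in\mathbb P^r$, then they vanish on a common line through $z$. Indeed, their Taylor coefficients at $z$ give at most $r-1$ equations on $\mathbb P^{r-1}$.

## 3. Proof of Theorem A

**Proposition 3.1.** *Let $V$ be a normal $\mathbb Q$-Gorenstein variety of dimension $n$ with a crepant resolution $\rho:M\to V$, and let $L$ be an ample Cartier divisor on $V$. Suppose $K_M+\frac{n+1}2L$ is not pseudoeffective. Then $\tau=\min\{t:K_V+tL\text{ is nef}\}$ is an integer, and $K_V+\tau L$ is not big.*

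For smooth $V$, this says that the pseudoeffective threshold equals the nef value once it exceeds $(n+1)/2$, as conjectured in [BS, Conjecture 7.1.8]. Intersecting two loci of rational curves is a standard device, going back to Wiśniewski [Wi]. The additional step here is to apply (T1) to the adjoint divisor itself.

*Proof.* By [BDPP, Theorem 0.2], a divisor that is not pseudoeffective is negative on a covering family of curves. So through a generic point $x\in M$ there is an irreducible curve $C$ with
$$\alpha:=\frac{-K_M\cdot C}{L\cdot C}>\frac{n+1}2 .$$

Every $K_M$-negative extremal ray is spanned by a rational curve $\Gamma$ with $-K_M\cdot\Gamma\le n+1$. Since $\rho$ is crepant, it does not contract $\Gamma$, so $L\cdot\Gamma\ge1$. By the cone theorem, $\tau$ is the maximum of the ratios $-K_M\cdot\Gamma/L\cdot\Gamma$. Let $\mathfrak r$ be a ray attaining it. Since $\tau\ge\alpha>(n+1)/2$, its curve has $L\cdot\Gamma=1$. Hence $\tau$ is an integer.

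Put $N=K_M+\tau L$. By (T1) there is a rational curve $R\ni x$ with
$$N\cdot R\le(n+1)\frac{\tau-\alpha}\alpha\le2(\tau-\alpha).$$
Choose such an $R$ of minimal degree with respect to an ample divisor on $M$. Then $-K_M\cdot R\le n+1$. Otherwise Mori's bend-and-break would break $R$ keeping $x$ fixed, and since $N$ is nef, a component through $x$ would contradict minimality.

It follows that $\tau L\cdot R\le2\tau-2\alpha+n+1<2\tau$, so $L\cdot R=1$. Therefore $-K_M\cdot R\ge2\alpha-\tau>n+1-\tau$, that is,
$$p:=-K_M\cdot R-2\ \ge\ n-\tau .$$

Take the closure, in the Chow variety of $V$, of the family of images of deformations of $R$. All its members have $L$-degree one, so they are integral rational curves. Through every point $v\in V$ there is an irreducible closed subfamily of dimension at least $p$. Let $D_v\ni v$ be the variety it sweeps out. By bend-and-break, only finitely many members pass through two given points, so $\dim D_v\ge p+1$. Every curve in $D_v$ is numerically proportional to $\rho_*R$ [Ko, II.4.21].

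Now suppose that $N$ is big. Then the contraction of $\mathfrak r$ is birational. Let $F$ be a component of a nontrivial fibre. The Ionescu–Wiśniewski inequality [Wi] reads
$$\dim(\text{exceptional locus})+\dim F\ge n+\operatorname{length}(\mathfrak r)-1,$$
so $\dim F\ge\tau$. Since $L$ is positive on $\mathfrak r$, the map $\rho|_F$ is finite. Thus $\rho(F)$ has codimension at most $n-\tau$ in $V$.

Near a general point $v\in\rho(F)$, the set $\rho(F)$ is cut out in $V$ by at most $n-\tau$ equations, given by a system of parameters of the local ring of $V$ along $\rho(F)$. Since $\dim D_v\geq n-\tau+1$, the intersection $D_v\cap\rho(F)$ contains a curve. The divisor $K_V+\tau L$ has degree zero on this curve, so $N\cdot R=0$. This is impossible, because $N$ is big and $R$ passes through a generic point. ∎

*Proof of Theorem A.* Since $n-k\ge(n+1)/2$, inequality (2) shows that Proposition 3.1 applies to $V=X^\nu$ and that $\tau>n-k$. By the basepoint-free theorem, $K_M+\tau L\sim\psi^*A$ for a contraction $\psi:M\to B$ and an ample Cartier divisor $A$. This divisor is not big, so $\dim B<n$. Every curve contracted by $\rho$ is contracted by $\psi$. Hence $\psi=\varphi\circ\rho$, and $K_{X^\nu}+\tau L\sim\varphi^*A$.

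A general fibre $G$ of $\psi$ is smooth with $-K_G\sim\tau L$. By (T1), through a generic point of $G$ there is a rational curve $R$ with
$$1\le L\cdot R\le(\dim G+1)/\tau<2 .$$
So $\tau\le\dim G+1$, which is the bound on $\dim B$. Also $R$ maps to a line and $-K_G\cdot R=\tau$. By (T2) and semicontinuity, $\dim\mathcal L_x\ge\tau-2\geq n-k-1$ for all $x$. ∎

## 4. Three lemmas in projective geometry

The first lemma produces curves whose degree is controlled by the ratio $d/c$. This is what makes Theorem C uniform in $c$.

**Lemma 4.1.** *Let $W\subset\mathbb P^{m+c}$ be nondegenerate of dimension $m$ and degree $d\le\lambda c$, where $2^m>2(m+1)\lambda$. Through a generic point of $W$ there is an irreducible curve in $W$ of degree at most $2(m+1)^2\lambda$.*

*Proof.* If $c\le2(m+1)^2$, take a curve section. Otherwise put $q=\lfloor c/(m+1)\rfloor$. Then $q-m\ge c/(2m+2)$, so
$$\frac d{q-m}\le2(m+1)\lambda<2^m.\tag{3}$$
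Let $(x_1,\dots,x_q)$ be a generic point of $W^q$. Let $\Lambda_l$ be the span of the embedded tangent spaces at $x_1,\dots,x_l$, and put $b_l=\dim_{x_1}(W\cap\Lambda_l)$. Since $\dim\Lambda_q<c$, we have $b_1\le\dots\le b_q\le m-1$.

Suppose $b_l=0$. By symmetry, $x_1,\dots,x_l$ are all isolated in $W\cap\Lambda_l$. They are then isolated in the intersection of $W$ with $m$ general hyperplanes containing $\Lambda_l$. Each has intersection multiplicity at least $2^m$, so $l2^m\le d$. By (3), it follows that $b_{q-m}\ge1$.

Hence $b_l=b_{l+1}\ge1$ for some $l$ with $q-m\le l<q$. Let $Z$ be a component of $W\cap\Lambda_l$ through $x_1$ of dimension $b_l$. It is also a component of $W\cap\Lambda_{l+1}$. Since $x_{l+1}\notin\Lambda_l$, the set $J=\{i\le l+1:x_i\in Z\}$ is nonempty and proper.

Every permutation of $x_1,\dots,x_{l+1}$ is induced by an element of $\operatorname{Aut}(\mathbb C/\Bbbk)$, which preserves $W\cap\Lambda_{l+1}$. The set $J$ has at least $l+1$ translates. So $W\cap\Lambda_{l+1}$ has at least $l+1$ components of the same degree as $Z$. By the refined Bézout theorem [Fu, §12.3], the degrees of all its components add up to at most $d$. Thus $\deg Z\le d/(l+1)\le 2(m+1)\lambda$. Now cut $Z$ down to a curve by hyperplanes through $x_1$, and take a component through $x_1$. ∎

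The second lemma is a crude Halphen-type bound, independent of the ambient dimension.

**Lemma 4.2.** *Let $Z\subset\mathbb P^r$, $r\ge3$, be an irreducible curve of degree $e$ and geometric genus $g$. Let $\sigma\ge2$ be an integer with $e>\sigma^3$ and $g>e(2e/\sigma+\sigma)$. Then $Z$ lies on an irreducible surface of degree at most $\sigma$.*

*Proof.* First let $r=3$. Suppose the general plane section $\Gamma$ lies on no curve of degree $\sigma$. Then $h_\Gamma(\sigma)-1\ge\sigma^2/2$. By (T3), $h_\Gamma(i)=e$ for $i\ge\sigma\lceil2e/\sigma^2\rceil$, so $g\le e(2e/\sigma+\sigma)$, a contradiction. Hence $\Gamma$ lies on a curve of degree $\sigma$. Laudal's lemma [La] says that then $Z$ lies on a surface of degree $\sigma$, provided $e>\sigma^2+\sigma$. This holds here, and we take a component containing $Z$.

Now let $r>3$. By induction, applied to the projection from a general point, $Z$ lies on an irreducible three-dimensional cone $T$ of degree at most $\sigma$. A general projection to $\mathbb P^3$ maps $T$ onto $\mathbb P^3$. So the case $r=3$ gives a hypersurface of degree at most $\sigma$ containing $Z$ but not $T$. Hence $Z$ lies on an irreducible surface $S$ of degree at most $\sigma^2$.

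Take a new general projection to $\mathbb P^3$, birational on $S$ and on $Z$. The image of $Z$ lies on a surface of degree at most $\sigma$. Since $e>\sigma^3$, Bézout's theorem shows that this surface contains the image of $S$. So $\deg S\le\sigma$. ∎

For a variety $W$, call an *$s$-hull* of $W$ a variety of dimension $\dim W+1$ and degree at most $s$ that contains $W$ and lies in the span of $W$.

**Lemma 4.3.** *Let $c\ge2$ and $d>16s^2/c$. If the general linear section of $X$ of some dimension $m\ge2$ has an $s$-hull, then so does $X$.*

*Proof. Uniqueness.* We first show that a positive-dimensional variety of degree $d$ and codimension $c$ in its span has at most one $s$-hull. Two different hulls would give, by a general linear section, distinct irreducible nondegenerate curves $A,A'\subset\mathbb P^c$ of degree at most $s$ with $d$ common points. In particular $s\ge c$ and $p_a(A\cup A')\ge d-1$.

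A general hyperplane section $\Gamma$ of $A\cup A'$ can be partitioned into $t\le2\lceil s/c\rceil\le4s/c$ linearly independent sets. An independent set is cut out by quadrics. So each point of $\Gamma$ is separated from the others by a product of $t$ quadrics, and $h_\Gamma(2t)=|\Gamma|$. By (T3), $d-1\le2s(2t-1)$. Hence $d\le16s^2/c$, a contradiction.

*Lifting.* By induction, we may assume that $n\ge3$ and that $X\cap H$ has a hull $Y_H$ for a general hyperplane $H$. By uniqueness, the $Y_H$ form an algebraic family over a dense open set of hyperplanes. For a general pair $(H,H')$, uniqueness for $X\cap H\cap H'$ gives
$$Y_H\cap H'=Y_{H'}\cap H .$$
Let $Y$ be the closure of the union of the $Y_H$, where $H$ runs through the general members of a general pencil. It is irreducible of dimension $n+1$ and contains $X$. For general $H'$, the displayed equality shows that $Y\cap H'\supset Y_{H'}$. Both are irreducible of dimension $n$, so they are equal. Hence $\deg Y\le s$. ∎

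## 5. Lines on a divisor

**Proposition 5.1.** *Let $c\ge2$, and let $Y\supset X$ be a variety of dimension $n+1$ and degree $s\le k(c-1)+1$, smooth at the general point of $X$. If $X$ is not covered by lines, then for every integer $r$ with $4k+3\le r\le n+1$,*
$$\frac ds+k+1\ \ge\ (n+2-r)\,\frac{r-k}{r+2k+3}.$$

*Proof.* Put $\nu=d/s+k+1$.

*Step 1: a function with a pole along $X$.* Take a resolution $\widetilde Y\to Y$ on which the strict transform $\widetilde X$ is smooth. Let $H$ be the hyperplane class. The divisors $K_{\widetilde Y}+(n+2)H$ and $K_{\widetilde X}+(n+2)H$ have nonzero sections, obtained by pulling back forms under general projections to $\mathbb P^{n+1}$ and $\mathbb P^n$. By Kawamata–Viehweg vanishing, $H^1(K_{\widetilde Y}+(n+2)H)=0$.

Hence $K_{\widetilde Y}+\widetilde X+(n+2)H$ has a nonzero section $\omega_0$ vanishing on $\widetilde X$ and a section $\omega_1$ not vanishing identically on $\widetilde X$. The function $f=\omega_1/\omega_0$ has a pole along $X$.

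Blow up further so that $f:\widetilde Y\to\mathbb P^1$ is a morphism, and let $N$ be the class of a fibre. It is nef. By (2) applied to $Y$, we have $(K_{\widetilde Y}+(n+2)H)\cdot H^n<(k+1)s$. Therefore $N\cdot H^n\le\nu s$.

*Step 2: lines on which $f$ has small degree.* Let $C\subset M\subset\widetilde Y$ be the preimages of generic linear sections of $Y$ of dimensions $1$ and $r$. Let $y$ be a generic point of $C$. It is then also generic on $M$ and on $\widetilde Y$. By (2), $-K_M\cdot C>(r-k)s$. Apply (T1) on $M$ to $N+2\nu H$. We get a rational curve $R\ni y$ with
$$(N+2\nu H)\cdot R<3\nu\,\frac{r+1}{r-k}\le4\nu .$$
Thus $H\cdot R=1$, and
$$e:=N\cdot R<\nu\,\frac{r+2k+3}{r-k}.$$
It remains to show that $e\ge n+2-r$.

By (T2) and adjunction, $-K_{\widetilde Y}\cdot R\ge2+(n+1-r)$. So the deformations of $R$ through $y$, together with their limits, give a closed family $P$ of lines of $Y$ through $y$, with $\dim P\ge n+1-r$. Since $N$ is nef, $f$ has degree at most $e$ on every line of $P$.

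*Step 3: lines in the level sets.* Suppose $e\le n+1-r$. Extend $f$ to a rational function on the ambient space, regular at $y$. In affine coordinates centred at $y$, write
$$f(uv)=f(y)+\sum_{i\ge1}f_i(v)u^i ,$$
where $f_i$ is homogeneous of degree $i$ in the direction $v$. Since $\dim P\ge e$, some $[v]\in P$ satisfies $f_1(v)=\dots=f_e(v)=0$. On that line, $f-f(y)$ has degree at most $e$ and vanishes to order greater than $e$. So $f$ is constant on the line.

Let $G\subset Y\times\mathbb P^1$ be the closure of the graph of $f$. The union of the lines $\ell\times\{t\}$ contained in $G$ is closed and contains a generic point of $G$. So it is all of $G$. Now $X\times\{\infty\}$ is an irreducible component of the fibre of $G$ over $\infty$. A line in that fibre through a general point of this component lies in the component. Hence $X$ is covered by lines, a contradiction. ∎

## 6. Proof of Theorem C

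If $c=1$, then $d\ge n+1$ by (T4), and we take $Y=\mathbb P^{n+1}$. Assume $c\ge2$, and put
$$\lambda=n^{4/3},\qquad m=\lceil2\log_2n\rceil,\qquad j=\lfloor n/28\rfloor,\qquad i=\Big\lfloor\frac j{2m+2}\Big\rfloor .$$
We take $n$ large. All thresholds and implied constants below are absolute. Note that $i$ has order $n/\log n$, so $i^2>16\lambda$.

Let $W\subset\mathbb P^{m+c}$ be a general $m$-dimensional linear section of $X$, and let $x$ be a generic point of $W$. No line of $X$ passes through $x$.

*Step 1: curves through $x$ have large genus.* Let $\widetilde X$ be a resolution of $X$, with hyperplane class $L$, and let $\widetilde W$ be the smooth preimage of $W$. Let $Z\subset W$ be any irreducible curve through $x$, of degree $e$ and geometric genus $g$, with strict transform $\widetilde Z$.

We have $-K_{\widetilde X}\cdot\widetilde Z\le(n+1)e/2$, since otherwise (T1) would give a line through $x$. By (T2) on $\widetilde W$,
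$$2g-2\ge(K_{\widetilde X}+(n-m)L)\cdot\widetilde Z\ge\Big(\frac{n-1}2-m\Big)e\ge\frac{ne}3 .\tag{4}$$
Since $2g-2\le e(e-3)$, every such curve has $e\ge n/3$.

*Step 2: a surface of small degree.* By Lemma 4.1 we can choose $Z$ with $e=O(n^{4/3}\log^2n)$. Put $\sigma=\lceil24e/n\rceil$, so that $8\le\sigma\le27e/n$. For large $n$ we have $\sigma^3<e$ and $\sigma<n/12$. Also $2e/\sigma\le n/12$, and $g>ne/6$ by (4). Lemma 4.2 gives an irreducible surface $S$ with $Z\subset S\subset\mathbb P^{m+c}$ and $\deg S\le\sigma$.

The surface $S$ contains a curve through $x$ of degree at most $\sigma<n/3$. By Step 1, $S\not\subset W$. On the other hand $j\sigma<e$, so every form of degree $j$ vanishing on $W$ vanishes on $S$.

Let $Y'$ be an irreducible component, containing $S$, of the common zero set of these forms. It is defined over $\Bbbk$ and contains the generic point $x$ of $W$, so it contains $W$. Therefore
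$$\dim Y'\ge m+1,\qquad h_{Y'}(j)=h_W(j).$$

*Step 3: dimension and degree of $Y'$.* Restricting successively to general hyperplane sections, down to $d$ points, gives
$$h_W(j)\le h^0(\widetilde W,jL)\le d\binom{j+m}m .$$
Let $T\subset\mathbb P^{c-1}$ be the section of $Y'$ by $m+1$ general hyperplanes. Iterating the inequality $h_V(a)-h_V(a-1)\ge h_{V\cap H}(a)$, and using that $h_T$ is nondecreasing, gives
$$h_{Y'}(j)\ge h_T(i)\binom{j-i+m+1}{m+1}.$$
By Bernoulli's inequality,
$$\binom{j-i+m+1}{m+1}\Big/\binom{j+m}m\ \ge\ \frac j{m+1}\Big(1-\frac ij\Big)^{m+1}\ge\frac j{2m+2}\ge i .$$
Hence
$$h_T(i)\le d/i<ic/2<i(c-1)+1 .$$

If $\dim T>0$, then $T$ is irreducible and nondegenerate, so $h_T(i)\ge i(c-1)+1$, a contradiction. Thus $\dim Y'=m+1$. Now (T3) gives $h_T(i)\ge\min\{\deg Y',\,i(c-1)+1\}$, so $\deg Y'\le d/i$.

*Step 4: lifting and improving the degree.* Since $i^2>16\lambda\ge16d/c$, Lemma 4.3 applies. It gives $Y\supset X$ of dimension $n+1$ and degree $s\le d/i$. Put
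$$k=\lceil s/(c-1)\rceil\le2\lambda/i+1=O(n^{1/3}\log n).$$
By (1), a general curve section of $Y$ has $p_a\le ks/2<d$. It therefore has fewer than $d$ singular points, so $X\not\subset\operatorname{Sing}Y$. Proposition 5.1 with $r=\lceil n^{7/10}\rceil$ gives
$$d/s\ \ge\ n-O(r+kn/r)\ =\ n-O(n^{7/10})\ \ge\ n-n^{3/4}.$$

This proves the first assertion. If $d\le\frac{10}9nc$, then $s<\frac98c$ for large $n$, and the next lemma finishes the proof. ∎

The lemma is essentially classical. Its core is Hartshorne's bound $4g+5$ for the self-intersection of a curve on a surface; compare [Re].

**Lemma 6.1.** *Let $c\ge2$, and let $Y\subset\mathbb P^{n+c}$ be nondegenerate of dimension $n+1\geq 3$ and degree $s<\frac98c$. Then $Y$ is a quadric, a cone over the Veronese surface, or a scroll over a curve.*

*Proof.* If $s=c$, this is the del Pezzo–Bertini classification of varieties of minimal degree. Let $\Delta=s-c\ge1$. By (T3), the geometric genus $g$ of a curve section is at most $\Delta$. Hence $s>9\Delta\ge4g+5$.

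Let $S$ be the minimal resolution of a general surface section, with hyperplane class $H$. Then $K_S\cdot H=2g-2-s<0$, so $S$ is birationally ruled and $K_S^2\le9$. Thus
$$(K_S+H)^2=K_S^2+4g-4-s<0,$$
and $K_S+H$ is negative on a $K_S$-negative extremal ray.

That ray is not spanned by a $(-1)$-curve, since $H$ is positive on such curves. If $S=\mathbb P^2$, then $s\le4$, which is excluded. So $S$ is a $\mathbb P^1$-bundle whose fibres map to lines.

By (T4), $Y$ is covered by a family of lines of dimension at least $2\dim Y-3$. By a theorem of B. Segre (see [Ro]), a nonlinear variety with such a family is a quadric or a scroll over a curve. ∎

## 7. The sharp constant

The function $t/w_n(t)$ is monotone between consecutive integers, so its maximum on $[0,n]$ is attained at an integer. For an integer $t$ in this interval,
$$1+\frac{t^2}{2n}\le w_n(t)\le1+\frac{t(t+1)}{2(n-t+1)} .$$
The left inequality gives $t/w_n(t)\le\sqrt{n/2}$. The right one, at $t=\lfloor\sqrt{2n}\rfloor$, gives $t/w_n(t)\ge\sqrt{n/2}-O(1)$. Hence $\gamma_n=n-\sqrt{n/2}+O(1)$.

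**Proposition 7.1.** *Let $E$ be a globally generated vector bundle of rank $n+1\ge3$ on a smooth projective curve, and let $H$ be the tautological class of $\mathbb P(E)$. Let $D\subset\mathbb P(E)$ be an effective divisor. Suppose that the hypersurface cut by $D$ on a general fibre has a point lying on none of its lines. Then $D\cdot H^n\ge\gamma_n\deg E$.*

*Proof.* Write $D\equiv eH-bF$, where $F$ is a fibre, so that $D\cdot H^n=e\deg E-b$. Let $\mu_0\ge\dots\ge\mu_n\ge0$ be the Harder–Narasimhan slopes of $E$, with multiplicity. On a general fibre choose coordinates $z_0,\dots,z_n$ adapted to the filtration, and give $z_i$ weight $\mu_i$. Let $\Phi(z)$ be the equation of $D$ on this fibre.

The divisor $D$ is given by a map from a line bundle of degree $b$ to $\operatorname{Sym}^eE$. In characteristic zero, tensor products of semistable bundles are semistable. So the Harder–Narasimhan filtration of $\operatorname{Sym}^eE$ is the weight filtration. The line bundle maps into the part of slopes at least $b$. Hence *every monomial of $\Phi$ has weight at least $b$.*

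Choose a point $z$ of $\{\Phi=0\}$ lying on none of its lines. Such points form a nonempty open subset, and a hyperplane is covered by lines, so we may assume $z_0\ne0$.

For $1\le i\le n$, let $m_i$ be the multiplicity of $\Phi$ along $\Pi_i=\{z_0=\dots=z_{i-1}=0\}$. On the span $\langle\Pi_i,z\rangle\cong\mathbb P^{n-i+1}$ we have $\Phi=z_0^{m_i}\Psi$ with $\Psi(z)=0$. By (T4),
$$e-m_i\ge n-i+1 .$$
In particular $e\ge n$. Some monomial of $\Phi$ has degree exactly $m_i$ in $z_0,\dots,z_{i-1}$. Therefore
$$b\le m_i\mu_0+(e-m_i)\mu_i\le(e-n+i-1)\mu_0+(n-i+1)\mu_i .\tag{5}$$

If $b\le(e-n)\mu_0$, then $D\cdot H^n\ge n\deg E$ and we are done. Otherwise, since $b\le e\mu_0$, we can write $b=(e-n+t)\mu_0$ with $0<t\le n$. By (5),
$$\mu_i\ge\mu_0\,\frac{(t-i+1)_+}{n-i+1}\qquad(1\le i\le n).$$
Summing gives $\deg E\ge w_n(t)\mu_0$. Thus
$$D\cdot H^n=n\deg E+(e-n)(\deg E-\mu_0)-t\mu_0\ge\Big(n-\frac t{w_n(t)}\Big)\deg E\geq\gamma_n\deg E .\qquad∎$$

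### The inequality in Theorem B

Take $n$ large, so that $\gamma_n<n-1$. Suppose $X$ is not covered by lines and $d\le\gamma_nc$. By (T4), $c\ge2$. Let $Y$, of degree $s$, be given by Theorem C. Quadrics of rank at most $4$ are scrolls over curves, so there are three cases.

*$Y$ is a quadric of rank at least $5$.* Here $c=2$. By Klein's theorem, $X$ is cut on $Y$ by a form, say of degree $e$. By (T4), $e\ge n$. So $d\ge nc$, a contradiction.

*$Y$ is a cone over the Veronese surface.* Here $c=4$, and $Y=\mathbb P(1,1,1,2,\dots,2)$ is embedded by $\mathcal O(2)$. The divisor $X$ is defined by a form of some weighted degree $a$, and $d=2a$. On each ruling $\mathbb P^{n-1}$, away from the vertex, $X$ is defined by a form of degree $\lfloor a/2\rfloor$. By (T4), $\lfloor a/2\rfloor\ge n-1$. So $d\ge(n-1)c$, a contradiction.

*$Y$ is a scroll over a curve.* The family of rulings gives a generically finite morphism $\mathbb P(E)\to Y$, of degree $\delta$ say. Here $E$ is globally generated of rank $n+1$ and degree $\delta s$. Let $D$ be a prime divisor mapping onto $X$. It satisfies the hypothesis of Proposition 7.1, because $X$ is not covered by lines. Since $Y$ is smooth at the general point of $X$, the degree of $D\to X$ is at most $\delta$. Therefore
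$$\delta d\ge D\cdot H^n\ge\gamma_n\delta s\ge\gamma_n\delta c .$$
So $d=\gamma_nc$ and $s=c$. Then $Y$ has minimal degree, and by the first two cases it is a rational normal scroll (possibly a cone). ∎

### The extremal examples

Let $n\ge2$, and let $t$ be an integer maximizing $t/w_n(t)$. Let $a$ be a positive multiple of $n!$. Put
$$\mu_0=a,\qquad\mu_i=a\,\frac{(t-i+1)_+}{n-i+1}\quad(1\le i\le n),\qquad E=\bigoplus_{i=0}^n\mathcal O_{\mathbb P^1}(\mu_i).$$
Let $c=\deg E=a\,w_n(t)$. The system $|H|$ maps $\mathbb P(E)$ onto a rational normal scroll in $\mathbb P^{n+c}$. If $z_i\in H^0(H-\mu_iF)$ are the fibre coordinates, this map is an isomorphism on $\{z_0\ne0\}$.

Choose nonzero binary forms $f_i$ of degree $a(i-1-t)_+$, with $f_1=1$, and set
$$\Phi=\sum_{i=1}^nf_i\,z_0^{\,i-1}z_i^{\,n-i+1}\ \in\ H^0(nH-atF).$$
This polynomial is linear in $z_n$, with coefficient $f_nz_0^{n-1}$, and it contains the monomial $z_1^n$ with coefficient $1$. So it is irreducible, and so is its restriction to a general fibre. Let $X$ be the image of $\{\Phi=0\}$. Its general fibre spans the corresponding ruling, so $X$ is nondegenerate. Its degree is
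$$d=nc-at=\gamma_nc .$$

Consider the point $x=(1:0:\dots:0)$ of a general fibre. The linear forms in $z_0\cdot H^0(\mathcal O_{\mathbb P^1}(a))$ project the scroll onto a rational normal curve of degree $a\ge2$. So any line of $X$ through $x$ lies in the ruling. If its direction is $(v_1,\dots,v_n)$, then
$$\sum_{i=1}^nf_i\,v_i^{\,n-i+1}u^{\,n-i+1}=0\quad\text{for all }u .$$
The exponents of $u$ are distinct, so $v=0$. Hence no line of $X$ passes through $x$, and by (T4) $X$ is not covered by lines. This completes the proof of Theorem B. ∎

### Proof of Corollary D

Let $r\ge n_0$ be the least integer with $\gamma_r>k+1$. Then $r\le k+\sqrt{k/2}+C_0$ for an absolute constant $C_0$. If $n<r$, there is nothing to prove. If $n\ge r$, a general $r$-dimensional linear section of $X$ has degree $d<\gamma_rc$. It is covered by lines by Theorem B, so $\dim\mathcal L_x\ge n-r$ by (T4).

For optimality, let $k\ge2$ and let $r$ be the largest integer with $\gamma_r\le k$. Then $r=k+\sqrt{k/2}+O(1)$. For any $n\ge r$, take the $n$-dimensional cone over an $r$-dimensional extremal example. It has $d\le kc$. Every line through a general point $x$ lies in the ruling $\mathbb P^{n-r}$ of the cone, so $\dim\mathcal L_x=n-r-1$. ∎
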